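# Summands of zeroth persistent homology: decidability and wildness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that decides whether a representation of a finite category or quiver, over $\mathbb Q$ or a number field, is a direct summand of $H_0$ of a diagram of spaces. We also show that there are wild quivers all of whose representations are such summands, over every field algebraic over its prime field. In characteristic zero this holds for every outward-oriented star. These results answer three questions of Bauer, Botnan, Oppermann and Steen. They also show that the summands of $H_0$ of bifiltered graphs form a strictly wild category.

## 1. Introduction

Let $X$ be a finite category, for instance a finite poset, or the path category of a finite quiver. A *representation* is a functor from $X$ to finite-dimensional vector spaces over a field $F$. Call it **realizable** if it is a direct summand of $H_0(D;F)$ for a diagram $D$ of topological spaces. Equivalently, it is a summand of the linearization $F[S]$ of a diagram $S$ of sets.

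### Previous work

Over a prime field, every representation of a finite grid occurs as homology in positive degree [CZ]. Degree zero, the case relevant to clustering, is more restricted [BBOS1, BBP]. For example, a tree with a single sink has only finitely many realizable indecomposables [BBS, BBOS2].

The strongest general results are those of Bauer, Botnan, Oppermann and Steen [BBOS2]. They show that $R$ is realizable exactly when the natural map $F[R]\to R$ splits. Over a finite field this is a finite linear system, so it gives an algorithm. They treat quivers of types $A$, $D$ and $\widetilde A$, and prove that every representation of the outward $\widetilde D_4$ quiver over an algebraic extension of a finite field is realizable. In their final section they ask:

1. Is there an algorithm that decides whether a rational representation is realizable?
2. Is there a wild quiver all of whose representations are realizable?
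3. Which rational representations of the outward $\widetilde D_4$ quiver are realizable?

To my knowledge all three questions were open.

### Results

**Theorem A.** *There is an algorithm that, given $X$ and a representation $R$ over $\mathbb Q$ or a number field, decides whether $R$ is realizable.*

An *outward star* is a quiver consisting of finitely many directed paths, its *arms*, which start at a common vertex and are otherwise disjoint.

**Theorem B.** *Let $F$ be algebraic over its prime field.*

1. *Every representation of an outward star with three arms, of arbitrary lengths, is realizable.*
2. *If $\operatorname{char}F=0$, every representation of every outward star is realizable. So is every representation with surjective structure maps of a finite poset with a least element.*

Three-armed stars with long enough arms are wild. So Question 2 has a positive answer, in particular over $\mathbb Q$ and over every finite field. The answer to Question 3 is "all of them", contrary to the suspicion expressed in [BBOS2].

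**Corollary C.** *Let $F$ be algebraic over its prime field. There is an exact, fully faithful functor from finite-dimensional modules over the free algebra $F\langle x,y\rangle$ to representations of the $6\times6$ grid, all of whose values are realizable.*

The hypotheses on $F$ in Theorem B(2) are needed. There are non-realizable representations of the outward 7-star over $\mathbb F_2$ and of the outward 4-star over $\mathbb R$ [BBOS2, §§4, 10]. We do not settle the 5-star over finite fields, and we make no claim that our algorithm is efficient.

### Method

Over $\mathbb Q$, splitting $\mathbb Q[R]\to R$ is an infinite linear system. Its unknowns are finitely supported measures on vector spaces. We eliminate these unknowns in decreasing order of the dimension of the space.

For a general system of this kind, elimination runs into nonlinear rank conditions and infinite groups. The key observation is that a splitting, if one exists, acts by difference operators on every system produced along the way. This action forces the rank loci to be unions of boundedly many linear subspaces, and the groups are forced to be finite. The algorithm never needs to know the splitting. It checks these consequences and answers "no" if one fails.

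Section 3 proves Theorem B and Corollary C. Sections 4–7 prove Theorem A.

## 2. Sections

For a finite-dimensional $F$-space $V$, let $F[V]$ be the group algebra, with $[v][w]=[v+w]$ and $1=[0]$. Define $\varepsilon:F[V]\to V$ by $[v]\mapsto v$. A linear map $\alpha$ induces an algebra map $\alpha_*$.

For a subspace $K$, let $J_K$ be the kernel of $F[V]\to F[V/K]$. It is generated by the elements $[v]-1$ with $v\in K$. We have $J_{K+K'}=J_K+J_{K'}$ and $\varepsilon(J_V^2)=0$.

A **section** on $V$ is a linear map $s:V\to F[V]$ with $\varepsilon s=\mathrm{id}$. We write
$$s(v)=\sum_{p\in V}\varphi_p(v)[p],\qquad\text{so that}\qquad v=\sum_p\varphi_p(v)\,p. \tag{2.1}$$
The $\varphi_p$ are linear forms, and all but finitely many are zero. A linear map $\alpha:(V,s)\to(V',s')$ is **compatible** if $\alpha_*s=s'\alpha$, that is,
$$\varphi'_q\circ\alpha=\sum_{\alpha p=q}\varphi_p\qquad(q\in V'). \tag{2.2}$$

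**Lemma 2.1** ([BBOS2, §4]). *$R$ is realizable if and only if the spaces $R(x)$ carry sections making all structure maps compatible.*

*Proof.* Such sections exhibit $R$ as a summand of $F[R]$. Conversely, any retraction $F[S]\to R$ factors through $\varepsilon:F[R]\to R$, so $\varepsilon$ splits. ∎

**Lemma 2.2.** *Let $F$ be algebraic over its prime field $k$. Write $R=F\otimes_{F_0}R_0$ with $F_0/k$ finite. Then $R$ is realizable if and only if $R_0$, regarded as a representation over $k$, is realizable.*

*Proof.* Over $k$, the representation $R_0$ is a summand of $R$, and $F[S]$ is the linearization of a disjoint union of copies of $S$. This gives one implication. For the other, $F_0/k$ is separable, so $R_0$ is a summand of $F_0\otimes_kR_0$. Hence $R$ is a summand of $F\otimes_kR_0$. ∎

Given a section $s$ on $V$, call a subspace $U$ **stable** if $s(U)\subseteq F[U]$. Equivalently, $\varphi_p|_U=0$ for all $p\notin U$. Call a subspace $K$ **normal** if $s(K)\subseteq J_K$. The following facts are immediate.

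- The section restricts to stable subspaces and descends to quotients by normal subspaces.
- Compatible maps have stable images and normal kernels. Their composites and inverses are compatible, as are the maps they induce on such subspaces and quotients.
- Sums of normal subspaces are normal. Sums and intersections of stable subspaces are stable.

**Lemma 2.3.** *A section on $\mathbb Q^d$ has at most $2^d$ stable subspaces and at most $3^{d^2}$ compatible automorphisms.*

*Proof.* Let $U,U',U''$ be stable and let $v\in U\cap(U'+U'')$. Then $s(v)$ is supported on $U\cap(U'\cup U'')$, so $v\in (U\cap U')+(U\cap U'')$ by (2.1). Thus the stable subspaces form a distributive lattice of length at most $d$. Such a lattice has at most $2^d$ elements.

Compatible automorphisms permute the finite spanning set $\{p:\varphi_p\ne0\}$, so they form a finite group. By Minkowski's lemma, a finite subgroup of $GL_d(\mathbb Q)$ embeds in $GL_d(\mathbb F_3)$. ∎

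We also use the following standard fact. Let $L$ be a full lattice in a $\mathbb Q$-space $V$. Then $\mathbb Q[L]$ is a Laurent polynomial ring, and
$$\exp:\mathbb Q[L]\to\widehat S(V)=\prod_{i\ge0}\operatorname{Sym}^iV,\qquad [v]\mapsto e^v, \tag{2.3}$$
identifies $\widehat S(V)$ with its completion at the augmentation ideal. The degree-one component of $\exp$ is $\varepsilon$.

## 3. Stars and grids

**Proposition 3.1.** *Let $\mathcal K$ be a finite set of subspaces of a finite-dimensional space $V$ over a prime field $k$. Suppose that either (i) $\mathcal K$ is a union of three chains, or (ii) $k=\mathbb Q$. Then some section on $V$ makes every member of $\mathcal K$ normal.*

*Proof of (i).* Let the chains be $\mathcal A,\mathcal B,\mathcal C$, and add $0$ and $V$ to each. Call a linear map $s:V\to k[V]$ *tight* if
$$s(v)\equiv[v]-1\pmod{J_AJ_B}\qquad\text{for all }A\in\mathcal A,\ B\in\mathcal B,\ v\in A\cap B.$$
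A tight map is a section, and it makes all members of $\mathcal A\cup\mathcal B$ normal.

The identity
$$[v+w]-1=([v]-1)+([w]-1)+([v]-1)([w]-1)$$
shows that $v\mapsto[v]-1$ is an additive map $A\cap B\to k[V]/J_AJ_B$. Since $k$ is prime, this map is $k$-linear.

Any two chains admit a common adapted basis. Choose one for $\mathcal A$ and $\mathcal B$, so that every $A\cap B$ is spanned by basis vectors. For a basis vector $e$, let $A_e$ and $B_e$ be the smallest members of the two chains containing it. By linearity, $s$ is tight if and only if
$$s(e)=[e]-1+z_e\quad\text{with } z_e\in J_{A_e}J_{B_e},\quad\text{for every }e.$$

*Tight maps lift along surjections.* Let $\pi:V\to\bar V$ be surjective, and let $\bar s$ be tight for the chains $\pi\mathcal A,\pi\mathcal B$. Then
$$\bar s(\pi e)-([\pi e]-1)\in J_{\pi A_e}J_{\pi B_e}=\pi_*(J_{A_e}J_{B_e}).$$
Choose $z_e\in J_{A_e}J_{B_e}$ mapping to this element. The resulting tight map satisfies $\pi_*s=\bar s\pi$.

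Start with the zero map on $V/V$ and lift successively through the quotients $V/C$, $C\in\mathcal C$. We obtain a tight section on $V$ that descends to every $V/C$. So the members of $\mathcal C$ are normal too.

*Proof of (ii).* Fix a full lattice $L$ and put $\Lambda=\mathbb Q[L]$. Let $\mathfrak a_K\subseteq\Lambda$ be generated by the elements $[v]-1$ with $v\in K\cap L$. Consider the map of finitely generated $\Lambda$-modules
$$\Phi:\operatorname{Hom}_{\mathbb Q}(V,\Lambda)\to\bigoplus_{K\in\mathcal K}\operatorname{Hom}_{\mathbb Q}(K,\Lambda/\mathfrak a_K)$$
given by restriction and reduction.

Complete at the augmentation ideal. Since $e^v-1$ is $v$ times a unit, $\mathfrak a_K$ becomes the ideal of $\widehat S(V)$ generated by $K$. So the inclusion $V\hookrightarrow\widehat S(V)$ lies in $\ker\widehat\Phi$.

Completion is exact, so $\ker\Phi$ is dense in $\ker\widehat\Phi$. Hence some $s\in\ker\Phi$ agrees with this inclusion in degrees at most one. Then $\varepsilon s=\mathrm{id}$ and $s(K)\subseteq\mathfrak a_K\subseteq J_K$. ∎

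**Proof of Theorem B.** By Lemma 2.2 we may assume that $F$ is prime. A representation with surjective maps of a poset with a least element consists of quotients $V/K_x$ and the projections between them. If all $K_x$ are normal for one section on $V$, it is realizable by Lemma 2.1. Proposition 3.1 supplies that section in both cases.

Now take any representation of an outward star. Decompose its restriction to each arm, including the centre, into intervals. The intervals that miss the centre split off from the whole representation. They are realizable, using the section $\lambda\mapsto\lambda([1]-[0])$ on $F$. What remains has surjective maps. ∎

**Proof of Corollary C.** Given a module $E$, put $V=E^5$. Let $A_i$ be the sum of the first $i$ factors, let $B_i$ be the sum of the last $i$ factors, and let
$$K=\{(a,\ b,\ a+b,\ a+xb,\ a+yb):a,b\in E\}.$$
On the grid $\{0,\dots,5\}^2$, place $V$ at $(0,0),(1,0),(0,1)$ and $V/K$ at $(1,1)$. For $1\le i\le4$, place $V/A_i$ at $(i+1,0)$ and $V/B_i$ at $(0,i+1)$. Put zero elsewhere and use the natural projections.

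This defines an exact functor. Its values are realizable by Lemmas 2.1 and 2.2 and Proposition 3.1(i).

A morphism between two values is a linear map $E^5\to E'^5$ respecting all $A_i$, all $B_i$ and $K$. The two chains force it to be diagonal. The subspace $K$ forces its five diagonal entries to coincide and to commute with $x$ and $y$. So the functor is fully faithful. ∎

## 4. Linear systems of measures

From now on the ground field is $\mathbb Q$. We use freely that kernels, free resolutions, elimination, ideal containment and minimal primes are computable with Gröbner bases [GP].

### Systems

For a finite-dimensional space $B$, let $\mathcal O(B)$ be the graded ring of polynomial functions on $B$. It acts on $\mathbb Q[B]$ by $f\cdot[b]=f(b)[b]$.

An **object** $(B,P)$ consists of $B$, a finitely generated $\mathbb Z$-graded $\mathcal O(B)$-module $P$, and a *marked* finite-dimensional graded subspace $P^\circ$ that generates $P$. Its *dimension* is $\dim B$. Its space of **measures** is
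$$M(P)=\operatorname{Hom}_{\mathcal O(B)}(P,\mathbb Q[B])=\bigoplus_{b\in B}(P/\mathfrak m_bP)^*,$$
where $\mathfrak m_b$ is the maximal ideal of $b$.

A **morphism** $(\alpha,u):(B,P)\to(B',P')$ consists of a linear map $\alpha:B\to B'$ and a degree-preserving linear map $u:P'\to P$ with $u(fm)=(f\circ\alpha)u(m)$. No condition is imposed on the marked subspaces. It induces a map $M(P)\to M(P')$ by $(\alpha,u)_*\mu=\alpha_*\circ\mu\circ u$.

A **system** consists of:

- finitely many objects $(B_i,P_i)$, called *variables*;
- finitely many objects called *equations*;
- finitely many morphisms from variables to equations;
- a finite list of *outputs*, each a functional $(\mu_i)\mapsto\sum_i\int\mu_i(m_i)$ with $m_i\in P_i$. Here $\int$ is the sum of coefficients.

A *solution* is a family $\mu_i\in M(P_i)$ such that, at each equation, the images under all incoming morphisms sum to zero. The **value** of the system is the finite-dimensional space of output vectors of its solutions. The *dimension* of the system is the largest dimension of its objects.

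### Shift structures

Let $B$ carry a section (2.1). A **shift structure** on $(B,P)$ is a family of $\mathbb Q$-linear maps $\delta_p:P\to P$ for $p\in B$, all but finitely many zero, such that
$$\delta_p(fm)=f(\cdot+p)\,\delta_p(m),\qquad(\delta_p-\varphi_p)P^\circ\subseteq P^\circ. \tag{4.1}$$
Here $\varphi_p$ acts by multiplication. Shift structures pass to direct sums and to quotients by invariant graded submodules, with the evident marked subspaces.

A morphism $(\alpha,u)$ is **equivariant** if $\alpha$ is compatible and
$$u\,\delta'_q=\sum_{\alpha p=q}\delta_p\,u\qquad(q\in B').$$
Composites of equivariant morphisms are equivariant. A system is **admissible** if its objects can be given sections and shift structures making all its morphisms equivariant.

### Direct images

Given an object $(B,P)$, a linear map $\alpha:B\to B'$ and $n\ge0$, let $\alpha_nP\subseteq P$ be the $\mathcal O(B')$-submodule generated by
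$$P^{(n)}=\mathcal O(B)_{\le n}P^\circ.$$
Mark the subspace $P^{(n)}$. The inclusion defines a morphism $(B,P)\to(B',\alpha_nP)$, and $\bigcup_n\alpha_nP=P$. On measures, this morphism records moments of bounded order along the fibres of $\alpha$.

If $\alpha$ is injective, then $\alpha_0P$ is all of $P$. We denote it by $\alpha P$ and identify $M(\alpha P)$ with $M(P)$.

**Lemma 4.1.** *If $P$ has a shift structure and $\alpha$ is compatible, then $\delta'_q=\sum_{\alpha p=q}\delta_p$ defines a shift structure on $\alpha_nP$. The morphism $(B,P)\to(B',\alpha_nP)$ is equivariant.*

*Proof.* We have
$$(\delta_p-\varphi_p)(fm)=f(\cdot+p)(\delta_p-\varphi_p)m+\bigl(f(\cdot+p)-f\bigr)\varphi_p\,m. \tag{4.2}$$
Taking a difference lowers degree, so $\delta_p-\varphi_p$ preserves $P^{(n)}$. By (2.2), so does $\delta'_q-\varphi'_q$. The first identity of (4.1) for $\delta'_q$ is immediate. It follows that $\delta'_q$ preserves $\alpha_nP$. Equivariance holds by definition. ∎

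Consequently, if $\alpha=\beta\pi$ with $\pi:B\to C$, then any morphism $(\alpha,u)$ factors for large $n$ as
$$(B,P)\to(C,\pi_nP)\xrightarrow{(\beta,u)}(B',P'). \tag{4.3}$$
Both factors are equivariant if $(\alpha,u)$ is equivariant and $\pi,\beta$ are compatible.

### The elimination theorem

**Theorem 4.2.** *There is an algorithm that takes a system of dimension $d\ge1$ and does one of the following.*

- *It correctly reports that the system is not admissible.*
- *It returns a system of smaller dimension with the same value. If the input is admissible, so is the output.*

**Proof of Theorem A from Theorem 4.2.** By Lemma 2.2, we may take $R$ rational. Write $V_x=R(x)$.

For each $x$, take the variable $(V_x,\mathcal O(V_x)\otimes V_x)$. Its measures are the linear maps $\sigma_x:V_x\to\mathbb Q[V_x]$. For each map $\alpha:V_x\to V_y$ in a finite generating set of structure maps, impose
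$$\alpha_*\sigma_x-\sigma_y\alpha=0.$$
This is an equation on the object $(V_y,\mathcal O(V_y)\otimes V_x)$. In all these modules, place $1\otimes V_x$ in degree zero and mark it. The outputs are the matrix entries $\int\sigma_x(\xi\otimes v)=\xi(\varepsilon\sigma_xv)$ of the maps $\varepsilon\sigma_x$.

By Lemma 2.1, $R$ is realizable if and only if the value contains $(\mathrm{id}_{V_x})_x$.

If $R$ is realizable, this system is admissible. Indeed, take the sections of Lemma 2.1 and put
$$\delta_p(f\otimes v)=\varphi_p\,f(\cdot+p)\otimes v.$$
Then (4.1) holds, and equivariance follows from (2.2).

Apply Theorem 4.2 repeatedly. If it ever reports inadmissibility, then $R$ is not realizable. Otherwise we reach a system of dimension zero with the original value. That is a finite linear system over $\mathbb Q$, so we can compute its value. ∎

It remains to prove Theorem 4.2.

## 5. Solving pointwise equations

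Write $\bar B=B\otimes\overline{\mathbb Q}$, and extend scalars when localizing at points of $\bar B$. Call $b,b'\in\bar B$ **$P$-equivalent** if $P_b\cong P_{b'}$ over the isomorphism of local rings given by translation.

The next lemma is a difference analogue of the classical fact that a coherent module with a connection is locally free.

**Lemma 5.1.** *Let $(B,P)$ have a shift structure. Let $Z\subseteq\bar B$ be Zariski closed and a union of $P$-equivalence classes. Then every irreducible component of $Z$ equals $\bar U$ for a stable subspace $U\subseteq B$.*

*Proof.* We first show that if $\varphi_p(b)\neq0$, then $b+tp$ is $P$-equivalent to $b$ for all but finitely many $t\in\overline{\mathbb Q}$.

Choose a homogeneous basis $m_1,\dots,m_r$ of $P^\circ$, of degrees $d_i$. By (4.1),
$$\delta_pm_i=\varphi_pm_i+\sum_j(a_p)_{ij}m_j \tag{5.1}$$
for a constant matrix $a_p$. For $t\ne0$, let $\rho_t$ multiply the degree-$n$ part of $P$ by $t^n$, and put $\delta^t=\rho_t^{-1}\delta_p\rho_t$. Then
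$$\delta^t(fm)=f(\cdot+tp)\,\delta^tm,\qquad \delta^tm_i=t^{-1}\varphi_pm_i+\sum_jt^{d_i-d_j}(a_p)_{ij}m_j.$$
The last matrix is conjugate to $t^{-1}(\varphi_p+ta_p)$. So we obtain maps
$$\delta^t:P_{b+tp}\to P_b,\qquad\delta^{-t}:P_b\to P_{b+tp},$$
semilinear over translation. Both are surjective whenever
$$\det(\varphi_p(b)+ta_p)\cdot\det(\varphi_p(b+tp)-ta_p)\neq0.$$
This polynomial in $t$ is nonzero at $t=0$, so it has finitely many roots. For any other $t\ne0$, the composite $\delta^t\delta^{-t}$ is a surjective linear endomorphism of a finitely generated module, hence bijective. So both maps are bijective, which proves the claim.

Now let $Y$ be a component of $Z$. Let $U$ be the span of those $p$ for which $\varphi_p|_Y\ne0$. For each such $p$, the claim gives $Y+\overline{\mathbb Q}p\subseteq Z$. This set is irreducible and contains $Y$, so it equals $Y$. Hence $Y+\bar U=Y$.

On the other hand, (2.1) gives $Y\subseteq\bar U$. Thus $Y=\bar U$. Finally, $\varphi_p|_U\neq0$ implies $p\in U$ by the definition of $U$, so $U$ is stable. ∎

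We need two classical results about polynomial rings over a field.

- **Buchsbaum–Eisenbud criterion** ([BE]; [BH, §1.4]). Let $0\to F_n\to\dots\to F_0$ be a complex of finite free modules with differentials $\partial_i$, and put $r_i=\sum_{j\ge i}(-1)^{j-i}\operatorname{rank}F_j$. The complex is exact in positive degrees if and only if, for each $i\ge1$, the common zero set of the $r_i\times r_i$ minors of $\partial_i$ is empty or has codimension at least $i$.
- **Hermann's bound** [H, S]. A solvable linear system over a polynomial ring has a solution whose degree is bounded by a computable function of the number of indeterminates, the size of the system and the degrees of its entries.

**Proposition 5.2.** *Let $(B,N)$ be an object and $\mathcal L_0$ a finite set of subspaces of $B$. Call a section on $B$ together with a shift structure on $N$* good *if all members of $\mathcal L_0$ are stable. There is an algorithm that either correctly reports that no good structure exists, or computes:*

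- *a finite set $\mathcal L\supseteq\mathcal L_0\cup\{0,B\}$ of subspaces, closed under sums and intersections;*
- *an object $(B,\widehat N)$ with $\widehat N=\bigoplus_{U\in\mathcal L}E_U$, where $E_U=\bigoplus_l\mathcal O(U)e_{U,l}$ is free over $\mathcal O(U)$, and with marked subspace of the form $\bigoplus_{U,l}\mathcal O(U)_{\le c_{U,l}}e_{U,l}$;*
- *a degree-preserving $\mathcal O(B)$-linear map $\theta:N\to\widehat N$ such that $M(\widehat N)\to M(N)$ is surjective.*

*Moreover, for every good structure, all members of $\mathcal L$ are stable and $\widehat N$ has a shift structure making $(\mathrm{id},\theta)$ equivariant. In it, $\delta_p$ maps $E_U$ into*
$$\widehat N_U:=\bigoplus_{U'\subseteq U}E_{U'},$$
*and $\delta_pE_U=0$ if $p\notin U$.*

*Proof.* Choose a homogeneous basis $m_1,\dots,m_r$ of $N^\circ$, and a homogeneous matrix $A$ whose rows generate the relations among these elements. Then $(N/\mathfrak m_bN)^*=\ker A(b)$. For a subspace $U$ with vanishing ideal $I(U)$, put
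$$H_U=\ker(A|_U)\subseteq\mathcal O(U)^r,\qquad C_U=\operatorname{coker}(A|_U).$$

**(1) The subspaces.** Extend $A|_U$ to a finite free resolution $F^U_\bullet$ of $C_U$. For $i\ge1$, let $Z_i(U)\subseteq\bar U$ be the zero set of the $r_i\times r_i$ minors of its $i$th differential. This set has codimension at least $i$. It is the locus where $C_U$ has projective dimension at least $i$.

The module $C_U$ is the Auslander transpose of $N/I(U)N$. So each localization of $C_U$ is determined, up to free summands, by the corresponding localization of $N/I(U)N$. Therefore $Z_i(U)$ is a union of $N/I(U)N$-equivalence classes.

Suppose $U$ is stable for a good structure. Then the $\delta_p$ with $p\in U$ induce a shift structure on $(U,N/I(U)N)$. By Lemma 5.1, all components of $Z_i(U)$ are stable subspaces.

Starting from $\mathcal L_0\cup\{0,B\}$, repeatedly adjoin sums, intersections, and the components of all $Z_i(U)$. Stop if some component is not a rational linear subspace, or if more than $2^{\dim B}$ subspaces appear. In that case no good structure exists, by the previous paragraph and Lemma 2.3.

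Otherwise we obtain $\mathcal L$. Its members are stable for every good structure. For $U\in\mathcal L$, each $Z_i(U)$ is a union of members of $\mathcal L$.

**(2) The map $\theta$.** For $U\in\mathcal L$, let $(x_{U,l})_l$ be the reduced Gröbner basis of $H_U$ for a term order that compares polynomial degrees first. Let $\gamma_{U,l}=\deg x_{U,l}$, where the degree of a vector is the largest degree of an entry. By the division algorithm, every $x\in H_U$ can be written as
$$x=\sum_lf_l\,x_{U,l}\quad\text{with}\quad\deg f_l\le\deg x-\gamma_{U,l}. \tag{5.2}$$
Each $x_{U,l}$ is also homogeneous in the graded module $H_U=\operatorname{Hom}(N,\mathcal O(U))$. Define
$$\theta(m_i)=\sum_{U,l}(x_{U,l})_i\,e_{U,l},$$
and grade the $e_{U,l}$ so that $\theta$ preserves degrees.

Let $b\in B$, and let $U$ be the smallest member of $\mathcal L$ containing it. Then $b\notin Z_1(U)$, so $C_U$ is free at $b$. Hence the vectors $x_{U,l}(b)$ span $\ker A(b)$. This proves that $M(\widehat N)\to M(N)$ is surjective.

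**(3) An extension property.** For $U'\in\mathcal L$ and $p\in B$, let $U=U'\vee p$ be the smallest member of $\mathcal L$ containing $U'$ and $p$. Let $Y$ be the affine subspace $U'+p$. We claim that the restrictions $x_{U,l}|_Y$ generate $\ker(A|_Y)$.

Suppose $Y$ meets a member $W\subseteq U$ of $\mathcal L$. Then $p\in U'+W$, so $U'+W=U$ by minimality. Hence
$$\operatorname{codim}_Y(Y\cap W)=\operatorname{codim}_UW.$$
So $Z_i(U)$ meets $Y$ in codimension at least $i$, or not at all. By the Buchsbaum–Eisenbud criterion, $F^U_\bullet\otimes\mathcal O(Y)$ is exact in positive degrees. Exactness in degree one is the claim.

**(4) Lifting the shifts.** Fix a good structure, with matrices $a_p$ as in (5.1). Apply $\delta_p$ to the relations of $N$, and then apply $x_{U',j}\in\operatorname{Hom}(N,\mathcal O(U'))$. This gives
$$A(b+p)\,(\varphi_p(b)+a_p)\,x_{U',j}(b)=0\qquad(b\in U').$$
By (3), there are polynomials $f^p_{U',j,l}\in\mathcal O(U')$ such that, with $U=U'\vee p$,
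$$(\varphi_p(b)+a_p)\,x_{U',j}(b)=\sum_lf^p_{U',j,l}(b)\,x_{U,l}(b+p). \tag{5.3}$$
We choose them with controlled degrees.

- If $p\in U'$, then $U=U'$. Subtracting $\varphi_p(b)x_{U,j}(b+p)$ from the left side leaves a vector of degree at most $\gamma_{U,j}$. By (5.2), we may take $f^p_{U,j,l}$ to be $\varphi_p\cdot1_{j=l}$ plus a polynomial of degree at most $\gamma_{U,j}-\gamma_{U,l}$.
- If $p\notin U'$, Hermann's bound lets us take $\deg f^p_{U',j,l}\le h$. Here $h$ is computable from $\dim B$, $r$, and the number and degrees of the $x_{U,l}$. It does not depend on $p$ or on the good structure.

When $\varphi_p=0$ and $a_p=0$, take all these polynomials to be zero. Define
$$\delta_p(e_{U,l})=\sum_{U':\,U'\vee p=U}\ \sum_jf^p_{U',j,l}\,e_{U',j},$$
and extend by the first identity of (4.1). This is well defined, because $U'+p\subseteq U$ in every term. Equation (5.3) says exactly that $\delta_p\theta=\theta\delta_p$. The assertions about $\delta_pE_U$ are clear.

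**(5) The marked subspace.** Put $c=h+\max\gamma_{U,l}$ and $w_{U,l}=c\dim U-\gamma_{U,l}$. Give $fe_{U,l}$ the *weight* $\deg f+w_{U,l}$. The weight of a general element is the largest weight of its components.

The element $(\delta_p-\varphi_p)e_{U,l}$ has weight at most $w_{U,l}$. Indeed, it vanishes if $p\notin U$, since $U$ is stable. If $p\in U$, use the first degree bound in (4) for the terms with $U'=U$, and the second for the terms with $\dim U'<\dim U$.

By (4.2), $\delta_p-\varphi_p$ therefore never increases weight. Mark the subspace of elements of weight at most $\max w_{U,l}$. It has the stated form and satisfies (4.1) for every good structure. It was computed without knowledge of any such structure. ∎

## 6. Gluing moments

For a subspace $K\subseteq B$, let $\pi^K:B\to B/K$ be the projection, and put
$$\mathcal O_{K,n}=\mathcal O(B/K)\cdot\mathcal O(B)_{\le n}.$$
We regard this as a module over $\mathcal O(B/K)$.

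**Lemma 6.1.** *The map $\mathbb Q[B]\to M(\mathcal O_{K,n})$ sending $\mu$ to $f\mapsto\pi^K_*(f\cdot\mu)$ is surjective, with kernel $J_K^{n+1}$.*

*Proof.* Choosing a complement of $K$ reduces the statement to the case $K=B$. The map then records the moments of order at most $n$. These are equivalent to the components of $\exp(\mu)$ of degree at most $n$. Apply (2.3), noting that every $\mu$ is supported in some lattice. ∎

**Lemma 6.2.** *Given subspaces $K_1,\dots,K_r$ of $B$ and $n\ge1$, one can compute $n'\ge n$ with the following property. If $\mu_1,\dots,\mu_r\in\mathbb Q[B]$ satisfy $\mu_i-\mu_j\in J_{K_i+K_j}^{n'}$ for all $i,j$, then some $\mu\in\mathbb Q[B]$ satisfies $\mu-\mu_i\in J_{K_i}^n$ for all $i$.*

*Proof.* Fix a full lattice $L$. Let $\mathfrak a_i\subseteq\mathbb Q[L]$ be generated by the elements $[v]-1$ with $v\in K_i\cap L$. We first prove the analogous statement in the Noetherian ring $\mathbb Q[L]$, for the ideals $\mathfrak a_i$ and $\mathfrak a_i+\mathfrak a_j$. We use induction on $r$, the case $r=1$ being trivial.

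By repeated use of the Artin–Rees lemma, there is $m\geq n$ with
$$\bigcap_{i<r}(\mathfrak a_i+\mathfrak a_r)^m\subseteq\prod_{i<r}(\mathfrak a_i+\mathfrak a_r)^{2n}\subseteq\mathfrak a_r^n+\prod_{i<r}\mathfrak a_i^n.$$
Such an $m$ can be found by testing containments. Let $n'\ge m$ be the number given by induction for $r-1$ and $m$.

Given the $\mu_i$, induction yields $\mu'$ with $\mu'-\mu_i\in\mathfrak a_i^m$ for $i<r$. Then $\mu'-\mu_r$ lies in the intersection above. Write $\mu'-\mu_r=a+b$ with $a\in\mathfrak a_r^n$ and $b\in\prod_{i<r}\mathfrak a_i^n$. The element $\mu=\mu'-b$ works.

Now return to $\mathbb Q[B]$. The $\mu_i$, together with expressions witnessing $\mu_i-\mu_j\in(J_{K_i}+J_{K_j})^{n'}$, involve only finitely many vectors. These lie in $\frac1qL$ for some integer $q\ge1$. Multiplication by $q$ identifies this lattice with $L$ and preserves every $K_i$. So the same $n'$ works. ∎

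## 7. Proof of Theorem 4.2

Call an object *top* if it has dimension $d$, and *low* otherwise. Each step below preserves the value, whether or not the system is admissible. When the system is admissible, we also check that all new morphisms are equivariant.

### Step 1: factor morphisms of small rank

Let $(\alpha,u)$ be a morphism of rank less than $d$ from a variable $\mu\in M(P)$ to a top equation. Factor it as in (4.3), where $\pi$ is the corestriction of $\alpha$ to its image $C$.

Introduce a new variable $\nu$ on $(C,\pi_nP)$, and a low equation saying that $\nu$ is the image of $\mu$. Use $\nu$ in place of $\mu$ in this term of the top equation. Admissibility is preserved, because images of compatible maps are stable.

After doing this for all such morphisms, every morphism into a top equation is given either by an isomorphism from a top variable or by an injection from a low variable.

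### Step 2: make the top equations pointwise

Form the graph whose vertices are the top objects and whose edges are these isomorphisms. We treat its connected components one at a time.

Use a spanning tree to identify all spaces in the component with one space $B$. The remaining edges generate a group $G\subseteq GL(B)$. In an admissible system, these identifications give a single section on $B$, and $G$ consists of compatible maps. Enumerate $G$. If more than $3^{d^2}$ elements appear, report inadmissibility, as Lemma 2.3 permits.

Otherwise, take direct sums to combine the top variables of the component into one variable $\mu\in M(P)$, and its top equations into one equation on an object $(B,Q)$:
$$\sum_{g\in G}(g,u_g)_*\mu+\sum_e(\iota_e,u_e)_*\nu_e=0. \tag{7.1}$$
Here each $\nu_e$ is a low variable on an object $(B_e,P_e)$, and $\iota_e$ is injective. The same low variable may occur for several $e$.

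Define
$$N=\operatorname{coker}\Bigl(\ \bigoplus_{h\in G}hQ\longrightarrow\bigoplus_{g\in G}gP\ \oplus\bigoplus_{e,\ h\in G}(h\iota_e)P_e\Bigr),$$
where $m\in hQ$ is sent to $u_gm$ in each summand $(hg)P$ and to $u_em$ in each summand $(h\iota_e)P_e$. This map is $\mathcal O(B)$-linear and preserves degrees. In the admissible case it commutes with the shifts, so $N$ has a shift structure.

An element of $M(N)$ is a family $\mu_g\in M(P)$, $\nu_{e,h}\in M(P_e)$ satisfying
$$\sum_g(g,u_g)_*\mu_{hg}+\sum_e(\iota_e,u_e)_*\nu_{e,h}=0\qquad\text{for all }h\in G. \tag{7.2}$$
Replace $\mu$ by a variable in $M(N)$ and delete (7.1). Substitute $\mu=|G|^{-1}\sum_g\mu_g$ in all other equations and in the outputs. Impose the conditions
$$\nu_{e,h}=\nu_e. \tag{7.3}$$

The value is unchanged. A solution of (7.1) gives a solution of (7.2) and (7.3) with all $\mu_g=\mu$. Conversely, given (7.3), averaging (7.2) over $h$ gives (7.1).

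The substitution uses morphisms, since $\mu_g$ is extracted by $(g^{-1},\,gP\to N)$. These are equivariant in the admissible case. The next step writes (7.3) as low equations.

### Step 3: solve the pointwise equations

Apply Proposition 5.2 to $N$ and $\mathcal L_0=\{h\iota_e(B_e)\}$. If no good structure exists, report inadmissibility. Otherwise replace the variable in $M(N)$ by a variable $\lambda\in M(\widehat N)$. Since $M(\widehat N)\to M(N)$ is surjective, the value is unchanged.

For $U\in\mathcal L$, the submodule of $\widehat N$ annihilated by $I(U)$ is exactly $\widehat N_U$. Restricting $\lambda$ to it gives a measure $x_U$ on the object $(U,\widehat N_U)$. In the admissible case this object has a shift structure, by the last assertion of Proposition 5.2.

For $U=h\iota_e(B_e)$, the composite $(h\iota_e)P_e\to N\to\widehat N$ lands in $\widehat N_U$. Thus $\nu_{e,h}$ is the image of $x_U$ under a morphism $(U,\widehat N_U)\to(B_e,P_e)$, which is equivariant in the admissible case. So (7.3) is a low equation in $x_U$ and $\nu_e$.

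Apart from these equations, $\lambda$ now occurs only in the outputs and through morphisms to low equations. The linear maps underlying those morphisms have nonzero kernels.

### Step 4: remove the top variable

Let $\mathcal K$ consist of $B$ and all nonempty sums of these kernels. Its members are nonzero, and they are normal in the admissible case.

Choose $n$ so large that each of the above morphisms factors as in (4.3) through $(B/K,\pi^K_n\widehat N)$, where $K$ is its kernel. Require also that the outputs involve $\lambda$ only through $(0,\pi^B_n\widehat N)$.

Choose $n'$ at least as large as each number that Lemma 6.2 gives for $\mathcal K$ and an exponent $n+c_{B,l}+1$, and at least $n$. Replace $\lambda$ by independent low variables
$$x_U\in M(\widehat N_U)\quad(U\in\mathcal L,\ U\ne B),\qquad y_K\in M(\pi^K_{n'}\widehat N)\quad(K\in\mathcal K).$$
Use these in the existing equations and outputs, and add the following low equations.

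- **(a)** For $U'\subseteq U$, the restriction of $x_U$ to $\widehat N_{U'}$ is the image of $x_{U'}$ under the inclusion $U'\to U$.
- **(b)** For all $U$ and $K$, the restriction of $y_K$ to $(\pi^K|_U)_{n'}\widehat N_U$ is the image of $x_U$.
- **(c)** For $K\subseteq K'$, the measure $y_{K'}$ is the image of $y_K$.

All morphisms in (a)–(c) are given by inclusions of submodules of $\widehat N$. In the admissible case they are equivariant for the shift structures of Proposition 5.2 and Lemma 4.1. So are the factored morphisms, by (4.3).

Every $\lambda$ gives a solution of (a)–(c). Conversely, let $(x_U,y_K)$ satisfy (a)–(c). To show that the value is unchanged, it suffices to find a $\lambda$ that induces every $x_U$ and agrees with every $y_K$ on $\pi^K_n\widehat N$. Since $\pi^K_n\widehat N=\bigoplus_U\pi^K_nE_U$, we can define $\lambda$ one summand at a time.

For $U\ne B$, let $\lambda$ equal $x_U$ on $E_U$. By (a), $\lambda$ then restricts to $x_U$ on all of $\widehat N_U$. By (b), it induces $y_K$ on $\pi^K_nE_U$.

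It remains to define $\lambda(e)$ for each basis element $e=e_{B,l}$ of the free module $E_B$. Put $c=c_{B,l}$. The corresponding summand of $\pi^K_{n'}\widehat N$ is $\mathcal O_{K,n'+c}\,e$. By Lemma 6.1, $y_K$ is represented on this summand by some $\mu_K\in\mathbb Q[B]$. Applying (c) to $K\subseteq K+K'$ and to $K'\subseteq K+K'$ gives
$$\mu_K-\mu_{K'}\in J_{K+K'}^{\,n'+c+1}\qquad(K,K'\in\mathcal K).$$
By Lemma 6.2 there is $\mu\in\mathbb Q[B]$ with $\mu-\mu_K\in J_K^{\,n+c+1}$ for all $K$. Set $\lambda(e)=\mu$. By Lemma 6.1, $\lambda$ induces $y_K$ on $\mathcal O_{K,n+c}\,e$, as required.

Steps 2–4 remove one component of top objects and leave only low objects in its place. After all components have been treated, the system has dimension less than $d$. It has the same value as the input, and it is admissible if the input was. This proves Theorem 4.2, and with it Theorem A. ∎

**Remark.** When the answer is "yes", compatible sections can be found by searching over finite supports. For a finite poset, these supports generate a finite diagram of sets. By [BBOS2, §3], this yields an explicit filtered finite graph whose zeroth homology has $R$ as a summand.
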